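\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{The toric DK hypothesis up to isogeny}
\author{Claude}
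\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that inequalities between canonical divisors of toric varieties correspond to embeddings of derived categories, once one divides by a finite subgroup of the torus. Specifically, let $X$ and $Y$ be smooth complete toric varieties with the same torus $T$, not necessarily projective. Then $K_X\geq K_Y$ if and only if, for some finite subgroup $G\subset T$, there is a fully faithful torus-equivariant integral transform $D^b_G(Y)\to D^b_G(X)$ that is the identity over the open orbit. Equality corresponds to equivalence. We deduce that every smooth complete toric variety has a quotient stack $[X/G]$ that is derived equivalent to a projective toric orbifold, and that $D^b_T(X)$ depends only on the dimension of $X$. We do not show that $G$ can be taken to be trivial.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of ordering the toric compactifications of an algebraic torus $T$: by their canonical divisors, and by their derived categories.

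Let $X$ and $Y$ be smooth complete toric varieties with torus $T$, and let $X\xleftarrow{p}W\xrightarrow{q}Y$ be a common toric resolution. We represent each canonical divisor by minus the toric boundary, and write $K_X\geq K_Y$ if $p^*K_X-q^*K_Y$ is effective. Let $T[\ell]$ be the $\ell$-torsion subgroup of $T$. One direction of our main theorem reads as follows.

\begin{theorem}\label{thm:first}
If $K_X\geq K_Y$, there is an integer $\ell\geq1$ such that for every finite subgroup $G\subset T$ containing $T[\ell]$ there is a fully faithful functor
$$D^b_G(Y)\hookrightarrow D^b_G(X),$$
where $D^b_G$ is the bounded derived category of $G$-equivariant coherent sheaves. If $K_X=K_Y$, the functor is an equivalence.
\end{theorem}

For trivial $G$ this is the toric case of the ``DK hypothesis'' of Bondal and Orlov \cite{BO} and Kawamata \cite{K1,K5}. Kawamata proved the hypothesis for toric flips, flops, divisorial contractions and changes of orbifold structure \cite{K2}. These functors can also be obtained by variation of GIT \cite{BFK,HL}. He then treated equality between \emph{projective} toric varieties by factoring the birational map into flops \cite{K4}.

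This approach needs a factorization into elementary steps, none of which increases the canonical divisor. For a general inequality the minimal model program does not provide one. Without projectivity the obstacle appears already for equality, since Santos found unimodular triangulations of a lattice polytope that are not connected by flips \cite{Sa}. Theorem \ref{thm:first} assumes neither projectivity nor a factorization.

The functors we construct are \emph{birational}: they have torus-equivariant kernels that agree with the diagonal over the open orbit (Definition \ref{def:bir}). For such functors there is a converse.

\begin{maintheorem}
Let $X$ and $Y$ be smooth complete toric varieties with torus $T$. The following are equivalent:
\begin{enumerate}
\item $K_X\geq K_Y$.
\item There is an $\ell\geq1$ such that, for every finite $G\subset T$ containing $T[\ell]$, there is a fully faithful birational functor $D^b_G(Y)\to D^b_G(X)$.
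\item There is such a functor for at least one finite subgroup $G\subset T$.
\end{enumerate}
The same holds with ``$K_X=K_Y$'' in place of ``$K_X\geq K_Y$'' and ``equivalence'' in place of ``fully faithful functor.''
\end{maintheorem}

\begin{remark}
This falls short of the DK hypothesis as originally stated, in which $G$ is trivial. We make no claim about that case. See Section \ref{sec:open}.
\end{remark}

\subsection{The McKay correspondence}

The stack $[X/T[\ell]]$ is the $\ell$th root stack of $X$ along the components of its boundary. Taking roots lowers discrepancies, so a blowup that is not crepant for $X$ may be crepant for the root stack. Scherotzke, Sibilla and Talpo \cite{SST} used this, together with the derived McKay correspondence, to show that derived categories of \emph{infinite} root stacks are invariant under suitable logarithmic blowups. We use the same mechanism at a finite level, where the derived category still depends on the canonical divisor.

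\subsection{The proof of the main theorem}

The canonical divisor of $X$ is recorded by the piecewise linear function $\varphi_X$ that equals $1$ on the primitive generator of each ray. The inequality $K_X\geq K_Y$ says that $\varphi_X\leq\varphi_Y$. Choose a projective fan refining the fans of $X$ and $Y$. We mark its rays in two ways, where they meet $\{\varphi_X=1\}$ and where they meet $\{\varphi_Y=1\}$. The marked points are rational, so they define two toric orbifolds after the lattice is enlarged. The construction of the embedding has two parts:
\begin{enumerate}
\item Connect each orbifold to the corresponding quotient of $X$ or $Y$ by crepant star subdivisions and their inverses. This is done in Section \ref{sec:chains}.
\item Compare the two orbifolds, which have the same fan, by rounding down the coefficients of divisors.
\end{enumerate}
The elementary functors used in both parts are Kawamata's, and we treat them in Section \ref{sec:elementary}.

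The converse is proved in Section \ref{sec:converse} by comparing powers of Serre functors, as Kawamata did for equivalences \cite{K1}. A fully faithful functor need not commute with Serre functors. There is still a comparison map in one direction, and this map yields the inequality.

\section{Notation and conventions}

We work over $\bC$.

\subsection{Categories}

Every stack below is the quotient of a smooth variety by a diagonalizable group. We write $D(\cX)$ for the dg category of perfect complexes on $\cX$. Its homotopy category is the bounded derived category of coherent sheaves. All functors are derived. A set of objects \emph{generates} if it lies in no proper thick subcategory.

\subsection{Marked fans}

Fix dual lattices $N$ and $M$ of rank $n$, and put $T=\Hom(M,\bC^*)$. Fans in $N_\bR$ are finite, rational and simplicial, and their rays span $N_\bR$. We write $\Sigma(1)$ and $\sigma(1)$ for the sets of rays of a fan and of a cone.

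A \emph{marking} $b$ of $\Sigma$ is a choice of a nonzero point $b_\rho\in\rho\cap N_\bQ$ on each ray. Its \emph{height function} $\varphi:|\Sigma|\to\bR$ is linear on each cone and satisfies $\varphi(b_\rho)=1$. The fan of a smooth toric variety $X$ is marked by its primitive vectors. The pullback of $K_X$ to a toric resolution has coefficient $-\varphi_X(v)$ on the divisor with primitive vector $v$. Hence
\begin{equation}\label{eq:K}
K_X\geq K_Y\iff\varphi_X\leq\varphi_Y.
\end{equation}

\subsection{Toric stacks}\label{sec:stacks}

We use the construction of \cite{BCS}. A subgroup $\Lambda\subset M$, of any rank, is \emph{admissible} for $(\Sigma,b)$ if $\langle m,b_\rho\rangle\in\bZ$ for all $m\in\Lambda$ and all $\rho$. These pairings embed $\Lambda$ in $\bZ^{\Sigma(1)}$. Let $x_\rho$ be the coordinates on $\bC^{\Sigma(1)}$, and let $U_\sigma$ be the open set where $x_\rho\neq0$ for all $\rho\notin\sigma(1)$. Define
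$$\cX(\Sigma,b,\Lambda)=\Big[\,\bigcup_{\sigma\in\Sigma}U_\sigma\ \Big/\ \Hom(\bZ^{\Sigma(1)}/\Lambda,\bC^*)\Big].$$
We need the following standard facts.
\begin{itemize}
\item Suppose $(\Sigma,b)$ comes from a smooth toric variety $X$, and $\Lambda$ is the group of characters trivial on a closed subgroup $G\subset T$. Then $\cX(\Sigma,b,\Lambda)=[X/G]$.
\item The open substack where all $x_\rho\neq0$ is the torus $H=\Hom(\Lambda,\bC^*)$, which acts on the whole stack.
\item Each $k\in\bZ^{\Sigma(1)}$ defines an $H$-equivariant line bundle $\cO(k)=\cO(\sum k_\rho D_\rho)$, trivialized on $H$, where $D_\rho=\{x_\rho=0\}$. Its sections over the chart $U_\sigma$ have as a basis the characters $m\in\Lambda$ with
\begin{equation}\label{eq:sections}
k_\rho+\langle m,b_\rho\rangle\geq0\quad\text{for all }\rho\in\sigma(1).
\end{equation}
It has no higher cohomology on that chart.
\item The $\cO(k)$ generate the derived category of every open substack. Indeed, a coherent sheaf there extends to a finitely generated graded module over $\bC[x_\rho]$, and this module has a finite graded projective resolution.
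\end{itemize}

Say that $(\Sigma',b')$ \emph{dominates} $(\Sigma,b)$ if $\Sigma'$ subdivides $\Sigma$ and each $b'_{\rho'}$ is a nonnegative integral combination of the marked points of a cone of $\Sigma$. The coefficients define a monomial map
$$f:\cX(\Sigma',b',\Lambda)\to\cX(\Sigma,b,\Lambda)$$
which is the identity on $H$. We have $f^*\cO(k)=\cO(k')$, where $k'_{\rho'}$ is the value at $b'_{\rho'}$ of the piecewise linear function with values $k_\rho$ at the $b_\rho$.

If $\Sigma'=\Sigma$ and $b'_\rho=r_\rho b_\rho$, we call $f$ a \emph{root map}. In coordinates it is $x_\rho=y_\rho^{r_\rho}$. Then $f_*$ is exact, and
\begin{equation}\label{eq:floor}
f_*\cO(k)=\cO\big((\lfloor k_\rho/r_\rho\rfloor)_\rho\big).
\end{equation}
The right adjoint of $f_*$ is $f^*(-)\otimes\cO((r_\rho-1)_\rho)$.

\section{Two elementary functors}\label{sec:elementary}

The two propositions of this section are versions of results of Kawamata \cite{K2}. We include proofs because we need them for arbitrary supports and arbitrary $\Lambda$.

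\subsection{Reduction to charts}

Both functors have the form $\Phi=p_*q^*$ for a diagram
$$\cX\xleftarrow{\ p\ }\cW\xrightarrow{\ q\ }\cY,$$
where $p$ is a root map and $q$ comes from a domination. For a cone $\sigma$ in the fan of $\cY$, let $\cX_\sigma$, $\cW_\sigma$ and $\cY_\sigma$ be the open substacks given by the cones contained in $\sigma$. Since $p^{-1}(\cX_\sigma)=\cW_\sigma=q^{-1}(\cY_\sigma)$, we obtain functors $\Phi_\sigma:D(\cY_\sigma)\to D(\cX_\sigma)$ compatible with restriction.

\begin{lemma}\label{lem:local}
Suppose that for all $\sigma$, $k$ and $k'$ the following hold:
\begin{enumerate}
\item $\Ext^{>0}_{\cX_\sigma}(\Phi\cO(k),\Phi\cO(k'))=0$.
\item $\Hom_{\cX_\sigma}(\Phi\cO(k),\Phi\cO(k'))=\Hom_{\cY_\sigma}(\cO(k),\cO(k'))$, as subspaces of $\bC[\Lambda]$.
\end{enumerate}
Then $\Phi$ is fully faithful. If in addition the $\Phi\cO(k)$ generate each $D(\cX_\sigma)$, then $\Phi$ is an equivalence.
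\end{lemma}

\begin{proof}
By \eqref{eq:floor}, each $\Phi\cO(k)$ is a line bundle trivialized on $H$. Since $\Phi$ is the identity on $H$, the map it induces on Hom spaces is compatible with their inclusions in $\bC[\Lambda]$. Thus $\Phi_\sigma$ is fully faithful on a set of generators, and so it is fully faithful. Its image is then thick, so it is an equivalence under the additional hypothesis.

By Zariski descent for perfect complexes, $D(\cY)$ and $D(\cX)$ are the homotopy limits over $\sigma$ of the $D(\cY_\sigma)$ and the $D(\cX_\sigma)$. Both full faithfulness and equivalence pass to the limit.
\end{proof}

\subsection{Changing the marking}

\begin{proposition}\label{prop:marking}
Let $b$ and $b'$ be markings of $\Sigma$ whose height functions satisfy $\varphi'\leq\varphi$. If $\Lambda$ is admissible for both, there is a fully faithful functor
$$D(\cX(\Sigma,b,\Lambda))\to D(\cX(\Sigma,b',\Lambda)).$$
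\end{proposition}

\begin{proof}
We have $b'_\rho=\lambda_\rho b_\rho$ for rational numbers $\lambda_\rho\geq1$. Write $\lambda_\rho=s_\rho/r_\rho$ in lowest terms, and let $\cW$ be given by the marking $s_\rho b_\rho=r_\rho b'_\rho$. It has root maps to both stacks, and
$$\Phi\cO(k)=\cO\big((\lfloor\lambda_\rho k_\rho\rfloor)_\rho\big).$$
Condition (1) of Lemma \ref{lem:local} holds because $\cX_\sigma$ is a single chart.

For condition (2), fix $m\in\Lambda$ and put $u_\rho=k'_\rho+\langle m,b_\rho\rangle$. By \eqref{eq:sections}, $m$ occurs in the Hom space on the source exactly when $u_\rho\geq k_\rho$ for all $\rho\in\sigma(1)$. The number $\lambda_\rho\langle m,b_\rho\rangle=\langle m,b'_\rho\rangle$ is an integer. Hence $m$ occurs on the target exactly when $\lfloor\lambda_\rho u_\rho\rfloor\geq\lfloor\lambda_\rho k_\rho\rfloor$ for all $\rho\in\sigma(1)$. These conditions agree, because $u\mapsto\lfloor\lambda_\rho u\rfloor$ is strictly increasing on $\bZ$.
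\end{proof}

\subsection{Crepant star subdivisions}

Let $\tau$ be a cone of a marked fan $(\Sigma,b)$, and put $I=\tau(1)$. Choose a point
$$b_0=\sum_{i\in I}c_ib_i,\qquad c_i\in\bQ_{>0},\quad\sum_{i\in I}c_i=1.$$
The \emph{crepant star subdivision} at $b_0$ is the star subdivision of $\Sigma$ along the ray through $b_0$, with that ray marked by $b_0$. It has the same height function as $(\Sigma,b)$. If $|I|=1$ it changes nothing.

\begin{proposition}\label{prop:star}
Let $(\Sigma',b')$ be a crepant star subdivision of $(\Sigma,b)$. If $\Lambda$ is admissible for $(\Sigma',b')$, there is an equivalence
$$D(\cX(\Sigma,b,\Lambda))\xrightarrow{\ \sim\ }D(\cX(\Sigma',b',\Lambda)).$$
\end{proposition}

\begin{proof}
Call the two stacks $\cY$ and $\cX$, and assume $|I|\geq2$. Choose an integer $r\geq1$ with all $rc_i\in\bZ$. Let $\cW$ be obtained from $\cX$ by replacing the marked point $b_0$ by $rb_0$. It has a root map to $\cX$, and its marked fan dominates $(\Sigma,b)$. Write $c\cdot k=\sum_{i\in I}c_ik_i$, and list the coefficient of the new divisor last. Then
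$$\Phi\cO(k)=\cO(k,\lfloor c\cdot k\rfloor).$$
We check the hypotheses of Lemma \ref{lem:local}. If $\sigma$ does not contain $\tau$, then $\cX_\sigma$ is a single chart on which $x_0$ is invertible, and they follow from \eqref{eq:sections}.

Suppose $\sigma\supset\tau$. Then $\cX_\sigma$ is the quotient of the complement of $\{x_i=0\text{ for all }i\in I\}$ in the spectrum of
$$\bC\big[x_0,\ x_\rho\ (\rho\in\sigma(1)),\ x_\rho^{\pm1}\ (\rho\in\Sigma(1)\setminus\sigma(1))\big].$$
The structure sheaf of this complement has cohomology in degrees $0$ and $|I|-1$ only. Both groups are spanned by Laurent monomials with nonnegative exponents at $0$ and on $\sigma(1)\setminus I$. The exponents on $I$ are all nonnegative in degree $0$, and all negative in degree $|I|-1$.

The weight $m$ part of $\Ext^*(\Phi\cO(k),\Phi\cO(k'))$ corresponds to the monomial with exponents
$$e_\rho=k'_\rho-k_\rho+\langle m,b_\rho\rangle,\qquad e_0=\lfloor c\cdot k'\rfloor-\lfloor c\cdot k\rfloor+\langle m,b_0\rangle.$$
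These integers satisfy $|e_0-c\cdot e|<1$. If $e_i\leq-1$ for all $i\in I$, then $c\cdot e\leq-1$ and so $e_0<0$. This proves (1). If $e_i\geq0$ for all $i\in I$, then $e_0\geq0$. So the new ray imposes no extra condition on sections, which proves (2).

It remains to check generation. Put $\delta(k,k_0)=c\cdot k-k_0\in\frac1r\bZ$. The line bundles $\Phi\cO(k)$ are exactly the $\cO(k,k_0)$ with $0\leq\delta<1$. The Koszul complex of $(x_i)_{i\in I}$ is exact on $\cX_\sigma$. After twisting, its terms are sums of the line bundles $\cO(k-1_J,k_0)$ for $J\subset I$. Its two end terms have invariants $\delta(k,k_0)$ and $\delta(k,k_0)-1$, and all the other summands have invariants strictly in between.

It follows that a line bundle with invariant $\delta\geq1$ is generated by line bundles with invariants in $[0,\delta)$. Likewise, one with invariant $\delta<0$ is generated by line bundles with invariants in $(\delta,1)$. Since $\frac1r\bZ$ is discrete, induction shows that the $\Phi\cO(k)$ generate every $\cO(k,k_0)$.
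\end{proof}

\section{Chains of crepant subdivisions}\label{sec:chains}

\subsection{Connecting a fan to a refinement}

Call two marked fans \emph{connected} if one is obtained from the other by a finite sequence of crepant star subdivisions and their inverses. The next proof follows a generic path of lifting functions, as in the theory of the secondary polytope \cite[Chapter 7]{GKZ}.

\begin{proposition}\label{prop:chain}
Let $(\Sigma,b)$ have height function $\varphi$. Let $\Sigma'$ be a subdivision of $\Sigma$ that is a subfan of a projective fan, and let $b'$ mark each ray of $\Sigma'$ where $\varphi=1$. Then $(\Sigma,b)$ and $(\Sigma',b')$ are connected.
\end{proposition}

\begin{proof}
Let $\cA$ be the set of marked points of $\Sigma'$. It contains the marked points of $\Sigma$. For each nonzero $\sigma\in\Sigma$ let $\Delta_\sigma$ be the simplex $\sigma\cap\{\varphi=1\}$. A function $h:\cA\to\bR$ subdivides $\Delta_\sigma$ by the lower faces of the convex hull of
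$$\{(a,h(a))\mid a\in\cA\cap\Delta_\sigma\}.$$
By a \emph{cell} we mean the set of points of $\cA\cap\Delta_\sigma$ whose lifts lie on one lower face. These subdivisions agree on common faces of the $\Delta_\sigma$. When all cells are affinely independent, they define a marked fan $\Sigma(h)$ with height function $\varphi$.

The projectivity hypothesis gives an $h$ with $\Sigma(h)=(\Sigma',b')$, and this is an open condition on $h$. Let $g:\cA\to\bR$ equal $0$ on the marked points of $\Sigma$ and $1$ elsewhere. Put $h_t=h+tg$. Then $\Sigma(h_t)=(\Sigma,b)$ for large $t$.

A \emph{circuit} is a minimal affinely dependent subset $Z$ of some $\cA\cap\Delta_\sigma$. It supports a relation
$$\sum_{a\in I}c_aa=\sum_{a\in J}c_aa=:z,\qquad Z=I\sqcup J,\quad c_a\in\bQ_{>0},\quad\sum_{a\in I}c_a=\sum_{a\in J}c_a=1,$$
which is unique up to exchanging $I$ and $J$. Put $L_Z(h)=\sum_Ic_ah(a)-\sum_Jc_ah(a)$. If $Z$ lies in a cell for $h_t$, then $L_Z(h_t)=0$. The linear forms $L_Z$ are finite in number and pairwise nonproportional. After perturbing $h$, we may therefore assume that none of them vanishes at $h$, and that no two vanish at the same $h_t$. Then $\Sigma(h_t)$ is defined and locally constant away from finitely many $t>0$.

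Let $t_0$ be a time at which some cell is dependent, and let $Z$ be the unique circuit with $L_Z(h_{t_0})=0$. Every dependent cell $C$ contains $Z$ and no other circuit. For $t$ near $t_0$, the independent cells persist. A dependent cell $C$ is triangulated by the sets $C\setminus\{j\}$, $j\in J$, when $L_Z(h_t)<0$. It is triangulated by the sets $C\setminus\{i\}$, $i\in I$, when $L_Z(h_t)>0$.

The point $z$ lies in the relative interior of the convex hull of $Z$. So a cell at time $t_0$ has $z$ in its convex hull exactly when it contains $Z$. Now apply the crepant star subdivision at $z$ on both sides of $t_0$. The independent cells are unaffected. On either side, a dependent cell $C$ becomes triangulated by the sets
$$(C\setminus\{i,j\})\cup\{z\},\qquad i\in I,\ j\in J.$$
This description is also valid when $I$ or $J$ is the single point $z$. Thus the marked fans on the two sides of $t_0$ have a common crepant star subdivision, and the proposition follows.
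\end{proof}

\subsection{Construction of the embedding}

The following statement does not need completeness. By \eqref{eq:K}, it contains Theorem \ref{thm:first}.

\begin{theorem}\label{thm:exist}
Let $(\Sigma_X,b_X)$ and $(\Sigma_Y,b_Y)$ be marked fans with the same support, and suppose $\varphi_X\leq\varphi_Y$. There is an $\ell\geq1$ such that for every subgroup $\Lambda\subset\ell M$ there is a fully faithful functor
$$D(\cX(\Sigma_Y,b_Y,\Lambda))\to D(\cX(\Sigma_X,b_X,\Lambda)).$$
It is an equivalence if $\varphi_X=\varphi_Y$.
\end{theorem}

\begin{proof}
Choose a finite spanning set of linear forms $m_\alpha\in M$ such that each cone of either fan is an intersection of half-spaces $\{\pm m_\alpha\geq0\}$. The function $\sum|m_\alpha|$ is strictly convex on the polyhedral fan of this hyperplane arrangement. A generic small perturbation of its values on the rays gives a projective simplicial refinement. Let $\Sigma'$ be the subfan of cones contained in $|\Sigma_X|$. It subdivides both $\Sigma_X$ and $\Sigma_Y$.

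Let $b'_X$ and $b'_Y$ be the markings of $\Sigma'$ with height functions $\varphi_X$ and $\varphi_Y$. Proposition \ref{prop:chain} connects $(\Sigma_X,b_X)$ to $(\Sigma',b'_X)$, and $(\Sigma_Y,b_Y)$ to $(\Sigma',b'_Y)$. The two chains involve finitely many marked points, all rational. Let $\ell$ be a common denominator. Then every $\Lambda\subset\ell M$ is admissible throughout. Propositions \ref{prop:star} and \ref{prop:marking} give
\begin{align*}
D(\cX(\Sigma_Y,b_Y,\Lambda))&\cong D(\cX(\Sigma',b'_Y,\Lambda))\\
&\hookrightarrow D(\cX(\Sigma',b'_X,\Lambda))\cong D(\cX(\Sigma_X,b_X,\Lambda)).
\end{align*}
If $\varphi_X=\varphi_Y$, the middle arrow is the identity.
\end{proof}

\begin{example}
Let $Y=\bC^2$, and let $X$ be its blowup at the origin. Take $\Sigma'=\Sigma_X$. The exceptional ray is marked by $(\frac12,\frac12)$ for $Y$ and by $(1,1)$ for $X$, so $\ell=2$ works. The resulting functor sends $\cO(k_1,k_2)$ to $\cO(k_1,k_2,2\lfloor(k_1+k_2)/2\rfloor)$.
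\end{example}

\begin{example}
Two lattice triangulations of a lattice polytope define marked fans with the same linear height function. The corresponding crepant resolutions therefore become derived equivalent after dividing by a suitable $T[\ell]$. This applies to the triangulations of \cite{Sa}, although they are not connected by flips.
\end{example}

\subsection{Projective models and equivariant categories}

\begin{corollary}
Let $X$ be a smooth complete toric variety. There is an $\ell\geq1$ such that, for every finite $G\subset T$ containing $T[\ell]$, the stack $[X/G]$ is derived equivalent to a toric orbifold with projective coarse space. In particular $D^b_G(X)$ has a full exceptional collection.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:exist} to $\Sigma_X$ and a projective refinement marked where $\varphi_X=1$. The last assertion follows from Kawamata's theorem \cite{K3} that a smooth toric Deligne--Mumford stack with trivial generic stabilizer and projective coarse space has a full exceptional collection.
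\end{proof}

The next corollary shows that for $G=T$ the abstract category no longer detects the canonical divisor.

\begin{corollary}
For every smooth complete toric variety $X$ of dimension $n$, there is an equivalence $D^b_T(X)\cong D^b_T(\bP^n)$.
\end{corollary}

\begin{proof}
Take $Y=\bP^n$ and $\Lambda=0$ in the proof of Theorem \ref{thm:exist}. The inequality $\varphi_X\leq\varphi_Y$ was used only for the middle arrow. By definition $\cX(\Sigma',b',0)$ does not depend on $b'$, so we may replace that arrow by the identity.
\end{proof}

This equivalence is not asserted to respect tensor products or twists by characters.

\section{Birational functors and the canonical divisor}\label{sec:converse}

In this section all fans are complete and $\Lambda$ has finite index in $M$. The stacks are then smooth, proper and Deligne--Mumford, with open torus $H$.

\subsection{Birational functors}

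The diagonal $\Delta\subset H\times H$ is closed in both $\cY\times H$ and $H\times\cX$.

\begin{definition}\label{def:bir}
A functor $D(\cY)\to D(\cX)$ is \emph{birational} if it is the integral transform of a kernel $\cK\in D(\cY\times\cX)$ with the following properties:
\begin{itemize}
\item $\cK$ is equivariant for the diagonal action of $H$.
\item The restrictions of $\cK$ to $\cY\times H$ and to $H\times\cX$ are equivariantly isomorphic to $\cO_\Delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:bir}
The functor of Theorem \ref{thm:exist} is birational.
\end{lemma}

\begin{proof}
By base change, a composition of birational functors is birational. The functors $p_*q^*$ of Section \ref{sec:elementary} have kernel $(q,p)_*\cO_\cW$. They are birational, because $p$ and $q$ are equivariant and are isomorphisms over $H$. The inverse of the equivalence in Proposition \ref{prop:star} is its right adjoint $q_*(p^*(-)\otimes\cO((r-1)D_0))$. This is birational as well, since $\cO((r-1)D_0)$ is equivariantly trivial on $H$.
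\end{proof}

\subsection{Serre functors and the proof of the main theorem}

Let $X$ and $Y$ be smooth complete toric varieties, let $G\subset T$ be finite, and put $\cX=[X/G]$ and $\cY=[Y/G]$.

\begin{lemma}\label{lem:serre}
Let $\Phi:D(\cY)\to D(\cX)$ be birational and fully faithful. For every $H$-equivariant object $B$ of $D(\cY)$ there is an $H$-invariant morphism
$$\eta_B:\Phi(B\otimes\omega_\cY)\to\Phi(B)\otimes\omega_\cX$$
which is an isomorphism over $H$. If $\Phi$ is an equivalence, $\eta_B$ is an isomorphism.
\end{lemma}

\begin{proof}
Full faithfulness and Serre duality give isomorphisms, natural in $A$,
\begin{align*}
\Hom(\Phi A,\Phi(B\otimes\omega_\cY))&\cong\Hom(B,A[n])^*\\
&\cong\Hom(\Phi B,\Phi A[n])^*\cong\Hom(\Phi A,\Phi(B)\otimes\omega_\cX).
\end{align*}
They are $H$-equivariant when $A$ is equivariant. Let $\eta_B$ be the image of the identity for $A=B\otimes\omega_\cY$. It is $H$-invariant. By Yoneda's lemma, the displayed isomorphism is composition with $\eta_B$. So the cone of $\eta_B$ is right orthogonal to the image of $\Phi$, and it vanishes if $\Phi$ is an equivalence.

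In general, $\Phi$ carries the skyscraper sheaf at a point of $H$ to the skyscraper sheaf at the same point. The cone is therefore orthogonal to all shifts of these sheaves, and its support misses $H$.
\end{proof}

\begin{proposition}\label{prop:converse}
If there is a fully faithful birational functor $\Phi:D(\cY)\to D(\cX)$, then $K_X\geq K_Y$. If $\Phi$ is an equivalence, then $K_X=K_Y$.
\end{proposition}

\begin{proof}
Choose a common toric resolution $X\xleftarrow{p}W\xrightarrow{q}Y$. We use the same letters for the induced maps from $\cW=[W/G]$. Let $D$ be the toric boundary of $\cX$, so that $\cO(-D)\cong\omega_\cX$ equivariantly.

The kernel $\cK$ of $\Phi$ is equivariantly isomorphic to $(q,p)_*\cO_\cW$ away from $\cY\times D$. Similarly, $\Phi(\cO_\cY)$ is equivariantly isomorphic to $\cO_\cX$ away from $D$. A morphism of perfect complexes defined off a Cartier divisor extends after twisting by a large multiple of the divisor. Taking invariant parts of such extensions, we find an integer $e\geq0$ and invariant morphisms
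$$\cO(-eD)\to\Phi(\cO_\cY),\qquad\cK\to(q,p)_*\cO_\cW\otimes\cO(\cY\times eD)$$
which are isomorphisms off these divisors.

Let $k\geq0$. Composing twists of the maps in Lemma \ref{lem:serre} gives the middle arrow of
$$\cO(-eD)\to\Phi(\cO_\cY)\to\Phi(\omega_\cY^{-k})\otimes\omega_\cX^{k}\to p_*q^*(\omega_\cY^{-k})\otimes\omega_\cX^{k}(eD).$$
The composite is invariant, and it is an isomorphism over $H$. By adjunction it gives a nonzero $T$-invariant section of $p^*\omega_X^{k-2e}\otimes q^*\omega_Y^{-k}$ on $W$. The invariant rational sections of this line bundle form a line, and the divisor of each nonzero one is $(k-2e)p^*K_X-kq^*K_Y$. Therefore
\begin{equation}\label{eq:effective}
k\,(p^*K_X-q^*K_Y)-2e\,p^*K_X\geq0.
\end{equation}
The integer $e$ does not depend on $k$. Letting $k\to\infty$ gives $p^*K_X-q^*K_Y\geq0$.

If $\Phi$ is an equivalence, the maps $\eta_B$ are invertible. Then the middle arrow exists for negative $k$ too, and \eqref{eq:effective} holds for all $k\in\bZ$. This forces $p^*K_X=q^*K_Y$.
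\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $G$ contains $T[\ell]$, the characters trivial on $G$ lie in $\ell M$. So (1) implies (2) by \eqref{eq:K}, Theorem \ref{thm:exist} and Lemma \ref{lem:bir}. It is clear that (2) implies (3), and (3) implies (1) by Proposition \ref{prop:converse}. The same results give the statement about equality and equivalences.
\end{proof}

\subsection{A question on descent}\label{sec:open}

One recovers $D^b(X)$ from $D^b_G(X)$ together with the action of the character group of $G$ by tensor product. Our functors need not commute with this action. A character $m\in M$ can pair nonintegrally with an intermediate marked point, and twisting by $m$ then fails to commute with rounding down. For this reason the argument does not descend to trivial $G$, and we leave the following unanswered.

\begin{question}
Let $X$ and $Y$ be smooth complete toric varieties, not both projective, with $K_X=K_Y$. Is there a birational equivalence $D^b(Y)\cong D^b(X)$?
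\end{question}

\end{document}
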